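\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Collapse, Revival and Instability of Crossed Dark Solitons in Two- and Three-Dimensional Harmonic Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous treatment of crossed dark solitons in the Gross-Pitaevskii equation. In two dimensions and at weak coupling $g$, we prove that a generic small perturbation makes the cross soliton collapse to an elliptical ring along an explicit orbit and then revive. No symmetry is imposed, and for vanishing noise the error of the revival is exponentially small in $1/g$. A similar orbit converts the star soliton into the double cross and back. In three dimensions we prove that, in a sufficiently elongated trap, a star of any number $m\ge2$ of soliton planes is dynamically unstable at every repulsive interaction strength.
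\end{abstract}

\maketitle

\section{Introduction}

A dark soliton in a repulsive Bose-Einstein condensate is a density notch across which the phase jumps. In more than one dimension it tends to decay into vortices through the snake instability, unless the cloud is narrow enough \cite{Brand}. Morgan and Busch \cite{MB} studied crossing solitons in such a narrow two-dimensional cloud. They found numerically that the crossing brings an instability of its own. Two lobes of the cross merge, a deformed ring appears, and the cross then reforms almost perfectly. They also saw a star of four lines turn into a pattern resembling a double cross, and they proposed three dimensions as the next case to study.

The linear instability of the planar cross is well documented. Low-order multipoles were analysed near the noninteracting limit in Ref.~\cite{Kapitula}, and numerical continuation finds the cross unstable at all chemical potentials examined \cite{Middelkamp,Deflation}. For the nonlinear dynamics, Germain, Hani and Thomann \cite{GHT} showed that a resonant equation approximates the evolution for times $t\ll g^{-1}\ln(1/g)$, and they analysed that equation on the lowest oscillator levels. Recurrences within this approximation were reported in Ref.~\cite{Biasi}, and a homoclinic ring-quadrupole conversion was found numerically in a nonlocal optical model \cite{Maucher}. To our knowledge, the revival has not been proved for the Gross-Pitaevskii equation, and no crossed soliton has been proved unstable over the whole range of interactions.

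Here we obtain a result of each kind. Theorem~\ref{thm:revival} establishes collapse and revival for generic, arbitrarily weak noise at small $g$. This requires control over unboundedly long times, during which a second, oscillatory instability competes with the collapse. Theorem~\ref{thm:3D} shows that in elongated traps every star is unstable at every coupling. The instability of the crossing acts at low density, and a twisting instability takes over before it can be lost.

In Sec.~\ref{sec:states} we define the states, and in Sec.~\ref{sec:bog} we average the equation and compute the spectrum of the cross. The revival is proved in Sec.~\ref{sec:revival}. Section~\ref{sec:higher} treats the star and the double cross, Sec.~\ref{sec:3D} treats three dimensions, and Sec.~\ref{sec:conclusion} concludes.

\section{Initial States}
\label{sec:states}

In trap units the condensate obeys
\begin{equation}
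 i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad g>0,
 \label{eq:GP}
\end{equation}
with $H=\frac12(-\nabla^2+r^2)$ in two dimensions and $H=\frac12(-\nabla^2+r^2+\omega^2z^2)$ in three. Here $(r,\theta)$ are polar coordinates in the $xy$ plane.

The \emph{$m$-star} $\phi$ minimises the energy, at $\int|\phi|^2=1$, among functions that are odd under reflection in each of the $m$ lines or planes $\cos m\theta=0$. We call these functions the \emph{star class}. The cross has $m=2$, and the star of Ref.~\cite{MB} has $m=4$. Equivalently, $\phi$ is the ground state in the wedge $|\theta|<\pi/2m$ with Dirichlet conditions. By the usual convexity argument \cite{LSY} it is unique up to a phase and can be taken positive in the wedge. It is therefore even in $\theta$ and $z$. It is smooth, decays rapidly, and solves $H\phi+g\phi^3=\mu\phi$.

Setting $\psi=e^{-i\mu t}(\phi+p+iq)$ and linearising, with $p,q\propto e^{\sigma t}$, gives the Bogoliubov equations
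\begin{equation}
 \sigma p=L_-q,\qquad \sigma q=-L_+p,
 \label{eq:BdG}
\end{equation}
where $L_-=H-\mu+g\phi^2$ and $L_+=L_-+2g\phi^2$. The state is \emph{dynamically unstable} if there is an eigenvalue with $\operatorname{Re}\sigma>0$. Since $L_-\phi=0$ and $\phi>0$ in the wedge,
\begin{equation}
 L_-\ge0\quad\text{on the star class}.
 \label{eq:Lminus}
\end{equation}

By \emph{level $k$} we mean the eigenspace of the planar oscillator with energy $k+1$, and $P_k$ is the projector onto it. We write oscillator functions without their common factor $\pi^{-1/2}e^{-r^2/2}$. The normalised star and ring modes are
\begin{gather*}
 e_m=\sqrt{2/m!}\;r^m\cos m\theta,\\
 R_2=r^2-1,\qquad R_4=1-2r^2+r^4/2 .
\end{gather*}
All overlap integrals below follow from $\int_0^\infty s^ne^{-2s}ds=n!/2^{n+1}$.

Until Sec.~\ref{sec:3D} we work in two dimensions. We use the space $X$ with norm $\|u\|=\|Hu\|_2$, which is closed under products \cite{GHT}, and we put $\dist(u,v)=\min_\vartheta\|u-e^{i\vartheta}v\|$. Since $e_m$ is the simple lowest eigenfunction in the star class, $\phi=e_m+O(g)$ in $X$. The constants $c,C>0$ may change from line to line.

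\section{Averaging and Bogoliubov Analysis}
\label{sec:bog}

\subsection{Removing the trap oscillations}

Let $\eps=g/32\pi$ and let $\tau=\eps t$ be the slow time, with a prime denoting $d/d\tau$. Put $K=H-m-1$. The group $U(s)=e^{-isK}$ is isometric on $X$ and $2\pi$-periodic. For a vector field $E$ write $E_s=U(-s)\circ E\circ U(s)$, and let $\langle E\rangle$ be the mean of $E_s$ over a period. The resonant field is $Z_0=\langle f\rangle$, where $f(u)=-32\pi i|u|^2u$.

The following is Neishtadt's averaging theorem \cite{Neishtadt}; see Ref.~\cite{CCMM} for a version for Schr\"odinger equations. We include the proof because we need its symmetries.

\begin{lemma}
\label{lem:nf}
Fix a ball in $X$. For small $g$ there is a substitution $\psi=e^{-i(m+1)t}T(y)$ that turns Eq.~\eqref{eq:GP} on this ball into
\begin{equation}
 \partial_ty=-iKy+\eps[Z(y)+E(y)].
 \label{eq:nf}
\end{equation}
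In the $C^2$ norm, $T=\mathrm{id}+O(g)$, $Z=Z_0+O(g)$ and $E=O(\beta)$, where $\beta=e^{-c/g}$. The field $Z$ commutes with $U(s)$. Both $T$ and $Z$ commute with phase changes, rotations and reflections, and
\[
 T(\bar y)=\overline{T(y)},\qquad Z(\bar y)=-\overline{Z(y)}.
\]
\end{lemma}

\emph{Proof.} Treat $y$ and $\bar y$ as independent, so that all maps are holomorphic. Let $\|\cdot\|_\rho$ be the supremum over the ball of radius $\rho$. Start from $Z=0$ and $E=f$. Given an equation of the form \eqref{eq:nf}, define
\[
 Y=\frac1{2\pi}\int_0^{2\pi}(s-\pi)E_s\,ds,
\]
so that $\partial_tY_t=E_t-\langle E\rangle$. In the interaction picture the equation reads $\partial_tv=\eps(Z+E_t)(v)$. Substituting $v=w+\eps Y_t(w)$ gives an equation of the same form, with $Z^+=Z+\langle E\rangle$ and
\begin{multline*}
 E^+=(1+\eps DY)^{-1}\big[(Z+E)\circ(\mathrm{id}+\eps Y)\\
 -(Z+E)-\eps\,DY\,Z^+\big].
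\end{multline*}
If $\eps/d$ is small, Cauchy's estimate gives $\|E^+\|_{\rho-d}\le C\eps d^{-1}\|E\|_\rho$. Here $C$ depends only on a bound for $\|Z\|_\rho+\|E\|_\rho$.

One step with $d=1$ makes $E=O(\eps)$. We then take $\lfloor1/d\rfloor$ steps with $d$ a large fixed multiple of $\eps$, each of which halves $\|E\|$. The corrections to $Z$ and $T$ form geometric series with sum $O(\eps)$, and the final remainder is $O(e^{-c/g})$. One more Cauchy estimate gives the $C^2$ bounds, the initial radius having been enlarged by $3$. Each step respects the symmetries. For complex conjugation this holds because $s-\pi$ is odd under $s\mapsto2\pi-s$. $\square$

Level $m$ is the fixed set of $U(s)$, so $Z$ maps it into itself. We now locate the soliton in the new variables. Write $\mu=m+1+\eps\nu$ and $y_g=T^{-1}(\phi)$. Then
\[
 iKy_g=\eps\,[Z(y_g)+E(y_g)+i\nu y_g].
\]
Projecting off level $m$ gives
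\[
 \|(1-P_m)y_g\|\le C\eps\big(\|(1-P_m)y_g\|+\beta\big).
\]
Hence $y_g=y_*+O(\beta)$, where $y_*=P_my_g$. By symmetry $y_*$ is a real multiple of $e_m$, and $Z(y_*)=-i\nu_*y_*$ with $\nu_*$ real. Projecting onto level $m$ gives $\nu_*=\nu+O(\beta)$. Thus $y_*$ is an equilibrium of
\[
 F(v)=Z(v)+i\nu_*v .
\]

For any solution $y$ of Eq.~\eqref{eq:nf} we set
\[
 v=y_*+U(-t)\,[e^{i\nu\tau}y-y_g].
\]
Subtracting the equation of the soliton from that of $y$ yields
\begin{align}
 v'&=F(v)+O(\beta\|v-y_*\|),
 \label{eq:v}\\
 e^{i\mu t}\psi&=T\big(U(t)v\big)+O(\beta).
 \label{eq:back}
\end{align}
The remainder in Eq.~\eqref{eq:v} vanishes at the soliton. This is what will allow arbitrarily weak noise.

\subsection{Spectrum of the cross}

For $m=2$ we have $DF(y_*)=\mathcal A+O(g)$, where
\[
 i(\mathcal Aw)_k=(2W_{kk}-9)w_k+W_{k,4-k}\bar w_{4-k}.
\]
Here $w_k=P_kw$ and $W_{kl}=32\pi P_ke_2^2P_l$, and the last term is absent for $k>4$. Spectra of this type were studied in Ref.~\cite{Kapitula}. We need the exact rates.

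On level 2, $W_{22}=\operatorname{diag}(9,3,4)$ in the basis $e_2$, $r^2\sin2\theta$, $R_2$. The first two modes give nilpotent blocks. For $w=(p+iq)R_2$ we find $p'=-5q$ and $q'=-3p$, with eigenvalues $\pm\gamma$, where
\[
 \gamma=\sqrt{15}=3.872\ldots
\]

Levels 1 and 3 are coupled through the modes $\sqrt2r\cos\theta$, $r(2-r^2)\cos\theta$ and $r^3\cos3\theta/\sqrt3$, and through their images under rotation by $\pi/2$. Levels 0 and 4 are coupled through the modes $1$, $R_4$ and $e_4$. If the first amplitude in each triple is conjugated, the amplitudes $\mathbf a$ obey $i\mathbf a'=M\mathbf a$ with
\begin{gather*}
 M_{13}=\begin{pmatrix}-3&0&-\sqrt6\\0&-3&-\sqrt3\\ \sqrt6&-\sqrt3&1\end{pmatrix},\\
 M_{04}=\begin{pmatrix}1&2&-\sqrt3\\-2&-4&-\sqrt3/2\\ \sqrt3&-\sqrt3/2&-3/2\end{pmatrix}.
\end{gather*}
The characteristic polynomials are $\lambda(\lambda+2)(\lambda+3)$ and $(\lambda+\frac32)^3+\frac{123}8$. The first block is stable. The second gives an oscillatory instability with rate
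\[
 \gamma_{\rm osc}=\tfrac{\sqrt3}4\,123^{1/3}=2.153\ldots
\]
On the rest of level 4, and on each higher level, $i\mathcal A$ is Hermitian and the evolution is isometric.

We can therefore write $w=\ell\hat e+w_\perp$, where $\hat e$ is the eigenvector for $\gamma$, $\ell$ is real and $w_\perp$ lies in the complementary invariant subspace. We choose an equivalent norm $|w|=\max(|\ell|,|w_\perp|)$ such that
\begin{equation}
 |e^{\tau\mathcal A}w_\perp|\le e^{2.16\tau}|w_\perp|\qquad(\tau\ge0).
 \label{eq:gap}
\end{equation}

\section{Collapse and Revival}
\label{sec:revival}

\subsection{The collapse orbit}

The functions $ae_2+bR_2$ are the part of level 2 that is even in $x$ and $y$, so they form a space $V$ invariant under $Z$. On $V$ the resonant equation $u'=Z_0(u)$ is
\begin{equation}
\begin{aligned}
 ia'&=(A|a|^2+2D|b|^2)a+Db^2\bar a,\\
 ib'&=(B|b|^2+2D|a|^2)b+Da^2\bar b.
\end{aligned}
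\label{eq:two}
\end{equation}
The coefficients are $32\pi$ times the integrals of $e_2^4$, $R_2^4$ and $e_2^2R_2^2$, namely $(A,B,D)=(9,8,4)$. This is a reduction of the level-2 system of Ref.~\cite{GHT}.

At unit norm the ratio $\zeta=a/b$ satisfies
\[
 i(1+|\zeta|^2)\zeta'=|\zeta|^2\zeta+4\bar\zeta-4\zeta^3 .
\]
Put $\zeta=\zeta_1-i\zeta_2$. On the hyperbola $6\zeta_1^2-10\zeta_2^2=1$ this equation reduces to $\zeta_1'=5\zeta_2$ and $\zeta_2'=3\zeta_1$. Up to a time-dependent phase we obtain the two orbits
\begin{equation}
 \Psi_\pm(\tau)=\frac{(\sqrt5\cosh\gamma\tau-i\sqrt3\sinh\gamma\tau)\,e_2\pm\sqrt{30}\,R_2}{\sqrt{31+4\cosh2\gamma\tau}} .
 \label{eq:orbit}
\end{equation}
They begin and end at the cross. At $\tau=0$ a fraction $6/7$ of the atoms is in the ring mode, and the nodal line is the ellipse
\[
 (\sqrt6\pm1)x^2+(\sqrt6\mp1)y^2=\sqrt6 .
\]
This accounts for the deformed ring seen in Ref.~\cite{MB}. The sign decides which pair of lobes merges.

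\begin{theorem}
\label{thm:revival}
There are $g_0,c,C>0$ such that the following holds for the cross $\phi$ whenever $0<g<g_0$. There is a proper closed real-linear subspace $S\subset X$ such that, for every $\xi\notin S$ and all sufficiently small $\eta>0$, the solution with $\psi(0)=\phi+\eta\xi$ has a collapse time $t_c$ and a revival time $t_r>t_c$ with
\begin{gather}
 t_c=\frac{32\pi}{\sqrt{15}\,g}\Big\{[1+O(g)]\ln\frac1\eta+O_\xi(1)\Big\},
 \label{eq:tc}\\
 \dist(\psi(t_r),\phi)\le C_\xi\,\eta^{1/5}+e^{-c/g}.
 \label{eq:rev}
\end{gather}
For one choice of sign and all $0\le t\le t_r$,
\begin{equation}
 \dist\big(\psi(t),\Psi_\pm(\eps(t-t_c))\big)\le Cg+C_\xi\,\eta^{1/5}.
 \label{eq:track}
\end{equation}
Constants marked with $\xi$ may depend on $\xi$ and $g$, but not on $\eta$.
\end{theorem}

\subsection{Proof of the revival}

\emph{Step 1: the orbit survives all orders of averaging.} Consider $v'=F(v)$ on the finite-dimensional space $V$. For $g=0$ the eigenvalues at the equilibrium are $\pm\gamma,0,0$. The strong unstable manifold of $y_*$ therefore consists of two solutions $\Gamma_\pm$, and it depends on the vector field in a Lipschitz manner. Thus, up to a phase, $\Gamma_\pm=\Psi_\pm+O(g)$ for $\tau\le1$.

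Along $\Psi_\pm$ the function $\operatorname{Im}\zeta$ has a simple zero at $\tau=0$. So $\Gamma_\pm$ has such a zero at a time $O(g)$, which we take as the new origin. Then $\Gamma_\pm(0)$ is a real function times a phase $e^{i\vartheta}$. Since $F(\bar v)=-\overline{F(v)}$, uniqueness gives
\begin{equation}
 \Gamma_\pm(\tau)=e^{2i\vartheta}\,\overline{\Gamma_\pm(-\tau)} .
 \label{eq:mirror}
\end{equation}
Hence $\Gamma_\pm$ tends to $e^{2i\vartheta}y_*$ as $\tau\to\infty$, and $\dist(\Gamma_\pm,\Psi_\pm)=O(g)$ at all times.

\emph{Step 2: departure.} Let $w=v-y_*$. By Eq.~\eqref{eq:v},
\begin{equation}
 w'=\mathcal Aw+O\big((g+|w|)|w|\big).
 \label{eq:w}
\end{equation}
Fix $\rho$ and $g_0$ so small that, for $|w|\le\rho$, the last term is at most $0.01|w|$ and $|DF-\mathcal A|\le0.01$. By Eq.~\eqref{eq:gap}, a solution in the cone $|\ell|>|w_\perp|$ remains there while $|w|\le\rho$, and it satisfies
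\begin{equation}
 3.86\le\ell'/\ell\le3.89 .
 \label{eq:cone}
\end{equation}

The same holds, without the restriction on $|w|$, for the exact linearisation of Eq.~\eqref{eq:w}. A linearised solution that never enters the cone grows no faster than $e^{2.17\tau}$. Let $S$ be the set of $\xi$ whose linearised solution is $O(e^{2.17\tau})$. It is a linear subspace. Its complement consists of the $\xi$ whose solution enters the cone, so it is open and nonempty.

Take $\xi\notin S$. The linearised solution is in the cone at some time $\tau_0$. For small $\eta$ so is the nonlinear one, with $|\ell(\tau_0)|=c_\xi\eta[1+o(1)]$. It reaches $|\ell|=\rho$ at a time $\tau_1=\tau_0+L$. In between, $\ell'/\ell=\gamma+O(g+|\ell|)$ and $\int|\ell|\,d\tau\le\rho/3.86$. Therefore
\begin{equation}
 \gamma L=[1+O(g)]\ln(1/\eta)+O_\xi(1),
 \label{eq:L}
\end{equation}
and Eq.~\eqref{eq:cone} also gives $e^{-3.89L}\le C_\xi\eta$.

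\emph{Step 3: comparison with the orbit.} Choose the sign and $\tau_c$ such that $\Gamma(\tau)=\Gamma_\pm(\tau-\tau_c)$ has the same coordinate $\ell$ as $v$ at time $\tau_1$. Then $\tau_c-\tau_1$ is bounded, and Eq.~\eqref{eq:tc} follows with $t_c=\tau_c/\eps$.

On $[\tau_0,\tau_1]$ both $v-y_*$ and $\Gamma-y_*$ lie in the cone, so both are bounded by $\rho e^{-3.86(\tau_1-\tau)}$. Their difference $d=v-\Gamma$ satisfies
\[
 |d'-\mathcal Ad|\le0.01|d|+C\beta|w|,
\]
and its coordinate $\ell$ vanishes at $\tau_1$. Define
\[
 \Delta=\sup_{\tau_0\le\tau\le\tau_1}e^{2.2(\tau_1-\tau)}|d(\tau)| .
\]
We apply Duhamel's formula forward from $\tau_0$ for $d_\perp$ and backward from $\tau_1$ for the coordinate $\ell$ of $d$. The time integrals contribute a factor of at most $1/(2.2-2.16)=25$. Hence
\[
 \Delta\le2\rho\,e^{(2.2-3.86)L}+25\,(0.01\Delta+C\beta).
\]
Since $1.66/3.89>0.42$, we conclude that
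\[
 \Delta\le\Delta_0:=C_\xi\,\eta^{0.42}+C\beta .
\]

\emph{Step 4: return.} A bounded slow time after $\tau_1$, the orbit $\Gamma$ is within $\rho/2$ of $e^{2i\vartheta}y_*$, the norm being taken after removal of the phase $e^{2i\vartheta}$. During that time Gronwall's inequality multiplies $|d|$ by at most a constant. Afterwards the bounds of Step 2 apply again, so that $|d|$ grows at a rate of at most $3.89|d|+C\beta$ as long as $|d|\le\rho/2$. Together with Eq.~\eqref{eq:mirror} this gives
\begin{gather*}
 |d(\tau_1+s)|\le C\Delta_0e^{3.89s},\\
 |\Gamma(\tau_1+s)-e^{2i\vartheta}y_*|\le Ce^{-3.86s}.
\end{gather*}
Define $t_r=(\tau_1+s)/\eps$ by $e^{7.75s}=1/\Delta_0$. Both right-hand sides are then at most $C\Delta_0^{0.49}$. This is small, so the condition $|d|\le\rho/2$ holds up to $t_r$, and $t_r>t_c$.

Because $U(t)$ is isometric and acts trivially on level 2, Eq.~\eqref{eq:back} carries these bounds over to $\psi$. We have $T(y_*)=\phi+O(\beta)$ and $0.42\times0.49>1/5$, which gives Eq.~\eqref{eq:rev} with a smaller $c$. Equation~\eqref{eq:track} follows from Step 1 and the bounds on $d$. On $[0,\tau_0]$ it holds because both $v$ and $\Gamma$ are within $C_\xi\eta^{0.99}$ of $y_*$. $\square$

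If $\xi$ has a nonzero coordinate $\ell$, the time $\tau_0$ can be read off from $\mathcal A$ alone. In that case $C_\xi$ and the admissible range of $\eta$ are uniform as $g\to0$. Equation~\eqref{eq:tc} also refines the estimate $2\pi/\sigma$ for the onset time used in Ref.~\cite{MB}. The factor that multiplies $1/\sigma$ is the logarithm of the inverse noise level.

\section{Higher-Order Symmetry}
\label{sec:higher}

The same construction explains the conversion of the star into the double cross. For $m=4$, the part of level 4 with the symmetry of a square is spanned by $e_4$ and $R_4$. Equation~\eqref{eq:two} holds there with $(A,B,D)=(105,88,36)/16$.

Let $n=|b|^2$ and $\chi=\arg(b/a)$. At unit norm,
\[
 n'=-2Dn(1-n)\sin2\chi,
\]
and the quantity
\[
 A(1-n)^2+Bn^2+Dn(1-n)(4+2\cos2\chi)
\]
is conserved. Setting it equal to its value $A$ at the star and eliminating $\chi$ gives
\[
 (16n')^2=n^2(6-23n)(138-121n).
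\]
The unstable orbits thus turn at the simple root $n=6/23$, where $\cos2\chi=1$. One of the two turning states is
\[
 \Xi=\sqrt{6/23}\,R_4-\sqrt{17/23}\,e_4 .
\]
The double-cross mode is
\[
 \tfrac12(2x^2-1)(2y^2-1)=\tfrac12R_4-\tfrac{\sqrt3}2e_4 .
\]
Its overlap with $\Xi$ is $(\sqrt6+\sqrt{51})/(2\sqrt{23})>0.9999$.

\begin{proposition}
For all small $g$, Eq.~\eqref{eq:GP} has a solution that starts within $e^{-c/g}$ of the $4$-star, passes within $O(g)$ of $\Xi$, and returns to within $e^{-c/g}$ of the $4$-star, all up to a phase.
\end{proposition}

\emph{Proof.} At the turning point $n'=0$, but the state is not stationary, so $\chi'\neq0$. Step 1 therefore applies and gives an orbit $\Gamma$ that satisfies Eq.~\eqref{eq:mirror} and converges exponentially at both ends. Solve Eq.~\eqref{eq:v} with initial value $\Gamma(-c_1/g)$ for a slow time $2c_1/g$. By Gronwall's inequality the deviation from $\Gamma$ is at most $C\beta e^{Cc_1/g}$. This is exponentially small if $c_1$ is small enough, and Eq.~\eqref{eq:back} completes the proof. $\square$

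Unlike Theorem~\ref{thm:revival}, this statement concerns particular initial data. The star also has a faster instability, whose rate is given in Eq.~\eqref{eq:rate} below.

\section{Three Dimensions}
\label{sec:3D}

We now consider $m$ soliton planes that cross on the axis of a trap with aspect ratio $\omega$. The coupling is no longer assumed to be small.

\begin{theorem}
\label{thm:3D}
For every $m\ge2$ there is $\omega_m>0$ such that, if $0<\omega\le\omega_m$, the three-dimensional $m$-star is dynamically unstable for every $g>0$.
\end{theorem}

We absorb $\sqrt g$ into $\phi$, so that $(H-\mu)\phi+\phi^3=0$, and we write
\[
 \mu=m+1+\omega/2+\delta .
\]
Then $\delta>0$, since $\mu-\delta$ is the bottom of $H$ in the star class. Throughout, $\omega\le1$ and constants depend only on $m$.

We use a simple case of a standard criterion \cite{Grillakis}.

\begin{lemma}
\label{lem:crit}
Suppose that, on a common invariant subspace, $L_+>0$ and $L_-$ has a negative expectation value. Then Eq.~\eqref{eq:BdG} has a real eigenvalue $\sigma>0$.
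\end{lemma}

\emph{Proof.} The lowest eigenvalue of $L_-+\sigma^2L_+^{-1}$ is continuous in $\sigma$ and negative at $\sigma=0$. It is positive for large $\sigma$, because $L_++\sigma^2L_+^{-1}\ge2\sigma$ and $L_+-L_-$ is bounded. At a zero, take $q$ to be the eigenfunction and $p=-\sigma L_+^{-1}q$. $\square$

\subsection{The twisting instability}

The mode we use rotates the two halves of the cloud in opposite directions. Modulating a symmetry mode in this way is familiar from transverse instabilities of flat solitons \cite{RT}. The point here is a threshold that is uniform in $g$ and $\omega$.

\begin{lemma}
\label{lem:twist}
There is $\Lambda_m$ such that the $m$-star has a real unstable eigenvalue whenever $\delta\ge\Lambda_m\,\omega\mu$.
\end{lemma}

\emph{Proof.} The function $u=\partial_\theta\phi$ satisfies $L_+u=0$. In the half-wedge $0<\theta<\pi/2m$ it vanishes at $\theta=0$ and is nonpositive at $\theta=\pi/2m$. Its positive part $u_+$ therefore vanishes on both faces, and $\langle u_+,L_+u_+\rangle=0$. By Eq.~\eqref{eq:Lminus}, $L_+\ge2\phi^2$ for such functions, so $u_+=0$.

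By reflection, $u$ has one sign in $0<\theta<\pi/m$. It is thus the simple ground state of $L_+$ among functions that are odd in the planes $\sin m\theta=0$. Since $u$ is even in $z$, we have $L_+>0$ on those functions of this class that are odd in $z$. One of them is $zu$, for which
\begin{align}
 2\langle zu,L_-zu\rangle&=\int u^2-\int z^2(\partial_\theta\phi^2)^2\nonumber\\
 &\le\int u^2-m^2\int z^2\phi^4 .
 \label{eq:twist}
\end{align}
The last step is Wirtinger's inequality, as $\phi^2$ vanishes at angles $\pi/m$ apart. We estimate the two integrals for $\delta\ge7\omega$.

Let $N=\int\phi^2$. The identity $\langle\phi,H\phi\rangle+\int\phi^4=\mu N$, together with the lower bound $m+1$ on the transverse energy, gives
\[
 \int\phi^4\le\delta N,\quad \int r^2\phi^2\le2\mu N,\quad \int z^2\phi^2\le\frac{3\delta N}{\omega^2}.
\]
At least half of $N$ therefore lies in the cylinder $r^2\le8\mu$, $z^2\le12\delta/\omega^2$. Its volume is $\mathcal V=C\mu\sqrt\delta/\omega$. The Cauchy-Schwarz inequality gives $N^2/4\le\mathcal V\delta N$, so $N\le4\mathcal V\delta$. Multiplying the stationary equation by $r^2\phi$ gives $\int r^2|\nabla\phi|^2\le2N+2\mu\int r^2\phi^2$. Hence
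\begin{equation}
 \int u^2\le5\mu^2N\le C\mu^3\delta^{3/2}/\omega .
 \label{eq:upper}
\end{equation}

For the second integral we use the trial function
\[
 \varphi=z\,r^m\cos m\theta\;e^{-r^2/2s-z^2/2z_0^2},
\]
with $s=1+\delta/(2m+2)$ and $z_0^2=\delta/4\omega^2$. Its mean oscillator energy is
\[
 \frac{m+1}2\Big(s+\frac1s\Big)+\frac34\Big(\frac1{z_0^2}+\omega^2z_0^2\Big)\le m+1+\frac\delta2 .
\]
It belongs to the star class, so Eq.~\eqref{eq:Lminus} gives $\int\phi^2\varphi^2\ge\frac\delta2\int\varphi^2$. By the Cauchy-Schwarz inequality and scaling,
\begin{equation}
 \int z^2\phi^4\ge\frac{\delta^2(\int\varphi^2)^2}{4\int z^{-2}\varphi^4}=c\,\delta^2sz_0^3\ge\frac{c\,\mu\,\delta^{7/2}}{\omega^3},
 \label{eq:lower}
\end{equation}
where we used $\mu\le(2m+2)s$. Equations~\eqref{eq:upper} and \eqref{eq:lower} make Eq.~\eqref{eq:twist} negative once $\delta/(\omega\mu)$ exceeds a constant $\Lambda_m\ge7$. Lemma~\ref{lem:crit} then applies. $\square$

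If $\Lambda_m\omega\le1/2$, the only range not covered by this lemma is contained in
\begin{equation}
 0<\kappa:=\delta/\omega\le(2m+3)\Lambda_m .
 \label{eq:window}
\end{equation}

\subsection{The instability of the crossing}

In the range \eqref{eq:window} the instability comes from the level-$m$ mode
\[
 \tilde e_m\propto r^{m-2}(r^2-m+1)\cos(m-2)\theta,
\]
which we normalise. For $m=2$ it is the ring $R_2$, and it has no counterpart for a single plane. Direct integration gives
\begin{align*}
 A_m&=\int e_m^4=\frac{3}{4^{m+1}\pi}\binom{2m}m,\\
 D_m&=\int e_m^2\tilde e_m^2=\frac{1}{4^m\pi}\binom{2m-2}{m-1},
\end{align*}
so that
\begin{equation}
 \frac13<\frac{D_m}{A_m}=\frac{2m}{3(2m-1)}<1 .
 \label{eq:ratio}
\end{equation}
Moreover $P_m(e_m^2\tilde e_m)=D_m\tilde e_m$, because $e_m^2$ contains only the angular harmonics $0$ and $\pm2m$.

Suppose that Theorem~\ref{thm:3D} fails. Then there is a sequence of stars without unstable eigenvalues along which $\omega\to0$ and $\kappa\to\kappa_0\in[0,\infty)$. We derive a contradiction in three steps.

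\emph{Step 1: the limiting profile.} Use $\sqrt\omega\,z$ as the axial coordinate. Let $h$ be the unit oscillator in this coordinate, shifted to have eigenvalues $0,1,2,\ldots$, and let $h_n$ be its normalised eigenfunctions. As before, $K$ is the planar oscillator minus $m+1$. With $\phi=\sqrt\delta\,\Phi$,
\begin{equation}
 (K/\omega+h)\Phi=\kappa(\Phi-\Phi^3).
 \label{eq:Phi}
\end{equation}
On the star class $K\ge0$, with kernel spanned by $e_m$. Testing Eq.~\eqref{eq:Phi} with $\Phi$ gives
\[
 \int\Phi^4\le\int\Phi^2,\qquad \langle\Phi,(K+h)\Phi\rangle\le\kappa\int\Phi^2 .
\]
Half of the mass thus lies in a fixed ball, and the Cauchy-Schwarz inequality bounds $\|\Phi\|_2$. Sobolev's inequality then bounds $\|\Phi^3\|_2$. Equation~\eqref{eq:Phi} now shows that $\|(K+h)\Phi\|_2\le C$ and $\|K\Phi\|_2\le C\omega$.

By compact embedding, a subsequence converges uniformly and in $L^2$ to $\Phi_0=e_mf$, where $f\ge0$ depends only on the axial coordinate. Testing Eq.~\eqref{eq:Lminus} with $e_mh_0$ gives $\int\Phi^2e_m^2h_0^2\ge1$, so $f\ne0$.

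If $\kappa_0>0$, projecting Eq.~\eqref{eq:Phi} onto $e_m$ gives
\begin{equation}
 (\mathcal K_0-1+A_mf^2)f=0,\qquad \mathcal K_0=h/\kappa_0 .
 \label{eq:f}
\end{equation}
If $\kappa_0=0$, then $f\propto h_0$. Testing Eq.~\eqref{eq:Phi} with $e_mh_0$ gives $A_m\int f^4=\int f^2$. Equation~\eqref{eq:f} then holds with $\mathcal K_0=0$, provided that all axial operators are projected onto $h_0$. In this case we adopt that convention from now on.

\emph{Step 2: the limit is unstable.} Since $f\ge0$, it is the ground state of the operator in Eq.~\eqref{eq:f}. By Eq.~\eqref{eq:ratio}, the operator $\mathcal K_0-1+3D_mf^2$ is then strictly positive, while $\mathcal K_0-1+D_mf^2$ has negative expectation value in $f$. The proof of Lemma~\ref{lem:crit} gives this pair of operators a real eigenvalue $s_0>0$.

\emph{Step 3: the eigenvalue persists.} This needs care, because highly excited axial states of the lower transverse levels can be resonant with the soliton. Put $\sigma=\delta s$ and $\mathcal K=(K/\omega+h)/\kappa$, so that $L_-/\delta=\mathcal K-1+\Phi^2$. Define
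\[
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&1\\-3&0\end{pmatrix}.
\]
For $\operatorname{Re}s>0$, Eq.~\eqref{eq:BdG} has a solution exactly when $1$ is an eigenvalue of the compact operator
\[
 \mathcal B(s)=Q\,\Phi\,\mathcal G(s)\,\Phi,\qquad \mathcal G(s)=[s-J(\mathcal K-1)]^{-1}.
\]
Since $\|\mathcal G(s)\|\le1/\operatorname{Re}s$, replacing $\Phi$ by $\Phi_0$ changes $\mathcal B$ by $o(1)$ in norm. This and the following limits are locally uniform in $s$. We treat the transverse levels $k$ separately.

For $k>m$ we have $\mathcal K\ge1/\delta\to\infty$, so these levels together contribute $o(1)$. On level $m$, $\mathcal G$ converges in norm to $\mathcal G_0=[s-J(\mathcal K_0-1)]^{-1}$. If $\kappa_0=0$, this operator is understood to be zero on the complement of $h_0$.

For each of the finitely many $k<m$, fix a large number $n_0$. The axial states with $|n-(m-k)/\omega|\ge n_0$ contribute $O(1/n_0)$, because $\kappa$ is bounded. At most $2n_0$ states remain, and their indices $n$ tend to infinity. Each contributes $O(\|fh_n\|_2^2)$. This tends to zero, since $f\in L^2$ and $\|h_n\|_\infty=O(n^{-1/12})$ \cite{Szego}. As $n_0$ is arbitrary, these levels also contribute $o(1)$.

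Hence $\mathcal B(s)\to\mathcal B_0(s)=Q\Phi_0\mathcal G_0(s)P_m\Phi_0$ in norm. The eigenfunction of Step 2, multiplied by $\tilde e_m$, shows that $1-\mathcal B_0(s_0)$ is not invertible. The family $\mathcal B_0$ is analytic and compact, and it is small for large $\operatorname{Re}s$. By the analytic Fredholm theorem, $1-\mathcal B_0$ is invertible on a small circle around $s_0$.

Far along our sequence, $(1-\mathcal B)^{-1}$ is therefore uniformly bounded on this circle. By assumption it is analytic inside, so the maximum principle bounds it uniformly at $s_0$ as well. This makes $1-\mathcal B_0(s_0)$ invertible, which is a contradiction. Theorem~\ref{thm:3D} is proved. $\square$

The same argument without the axial coordinate applies in two dimensions as $g\to0$. There $\Phi\to e_m/\sqrt{A_m}$, $\delta=A_mg+O(g^2)$ and $s_0^2=(1-D_m/A_m)(3D_m/A_m-1)$. Every planar star with $m\ge2$ thus has an unstable eigenvalue
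\begin{equation}
 \sigma=\frac{g}{4^{m+1}\pi}\binom{2m}m\frac{\sqrt{3(4m-3)}}{2m-1}\,[1+o(1)].
 \label{eq:rate}
\end{equation}
For $m=2$ this is $\sqrt{15}\,g/32\pi$, in agreement with Sec.~\ref{sec:bog}.

\section{Conclusion}
\label{sec:conclusion}

We have proved that the collapse and revival of a weakly interacting cross soliton is its generic response to weak noise, despite a competing oscillatory instability. The motion follows the orbit \eqref{eq:orbit}, begins after a time logarithmic in the noise, and restores the cross to within $e^{-c/g}$ as the noise vanishes. In sufficiently elongated three-dimensional traps we have proved that no star of crossing solitons is stable at any repulsive coupling.

We have not computed the thresholds $g_0$ and $\omega_m$. In particular, we do not claim that Theorem~\ref{thm:revival} reaches the value $g=11$ of Ref.~\cite{MB}, where the leading-order rate $0.42$ exceeds the reported value $0.2673$. Theorem~\ref{thm:revival} concerns the first revival only, and Theorem~\ref{thm:3D} concerns linear instability. A proof of instability at every coupling in two dimensions, where no twisting mode is available, remains open.

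\end{document}
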